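\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{url}
\theoremstyle{plain}

\newcommand{\Aut}{\mathrm{Aut}}
\newenvironment{prf}{{\bf Proof.}}{\hfill $\Box$ \\[-1.0ex]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On conjugacy closed quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every loop isotopic to a conjugacy closed quasigroup is shown to be an Osborn
loop. This proves a conjecture of Kinyon from 2005 and leads to a description
of all conjugacy closed quasigroups.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $Q$ be a non-empty set with a binary operation~$\circ$. Each $a \in Q$
defines a \textit{right translation} $x \mapsto x \circ a$ and a \textit{left
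translation} $x \mapsto a \circ x$. If all these maps are bijective,
$(Q,\circ)$ is called a \textit{quasigroup}, and a \textit{loop} if in addition
there is an identity element. Two quasigroups $(Q,\circ)$ and $(Q',\cdot)$ are
\textit{isotopic}, if $\alpha(x) \cdot \beta(y) = \gamma(x \circ y)$ for three
bijections $\alpha, \beta, \gamma : Q \rightarrow Q'$. Every quasigroup is
isotopic to a loop, and a basic question about a class of quasigroups is which
loops arise in this way. We do not assume that $Q$ is finite.

The right translations form a transversal for every point stabiliser in the
group they generate. This observation of Baer~\cite{Baer} turns questions on
quasigroups into questions on groups with a transversal. If the transversal is
invariant under conjugation, the quasigroup is \textit{right conjugacy closed}.
If the same holds for the left translations as well, it is \textit{conjugacy
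closed}, or a CC quasigroup.

This class contains two families which have been studied separately. The first
consists of the CC loops. By a theorem of Basarab~\cite{Basarab}, such a loop
is an abelian group modulo its nucleus. The second consists of the distributive
and, more generally, the trimedial quasigroups. These are isotopic to
commutative Moufang loops, by theorems of Belousov~\cite{Belousov} and
Kepka~\cite{Kepka}. Both CC loops and Moufang loops satisfy the law
\begin{equation}\label{Osborn}
(x(yz))x = (xy)(z/x^\rho), \qquad \text{where } xx^\rho = 1,
\end{equation}
which defines the \textit{Osborn loops}. In his survey~\cite{Kinyon}, Kinyon
conjectured that every CC quasigroup is isotopic to an Osborn loop. We prove
this conjecture, in a stronger form. As far as we know, it had been established
only for special classes, such as the two families above and the isotopes of
groups.

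Our setting is close to that of Artic and Hiss~\cite{AH}, who classify the right
conjugacy closed loops of twice prime order by studying what an invariant
transversal imposes on a group and its point stabiliser. They use in particular
that an element of such a transversal which normalises the stabiliser must
centralise it \cite[Lemma~3.2]{AH}. For a quasigroup, the element of the
transversal lying in the stabiliser need not be the identity. In
Section~\ref{2} we show that it is an automorphism~$g$ of a suitable loop
isotope~$Q$, and that it centralises the common point stabiliser of the left
and the right multiplication group of~$Q$. The left translations provide a
second permutation~$h$.

In Section~\ref{3} we prove that the quotient of $Q$ by its nucleus~$N$ is a
commutative Moufang loop (Theorem~\ref{Quotient}). In Section~\ref{4} we show
that $g$ and $h$ agree modulo~$N$. It follows that \textit{every} loop isotopic
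to a CC quasigroup is an Osborn loop, and we obtain a description of all CC
quasigroups (Theorem~\ref{MainResult}). The simple ones are linear over groups,
and those of squarefree order are isotopic to CC loops
(Corollaries~\ref{Simple} and~\ref{Squarefree}).

Section~\ref{5} goes further when the centre of $N$ contains no involution,
for instance when $|Q|$ is odd. Then $Q$ is a subdirect product of a Moufang
loop and a CC loop (Theorem~\ref{Subdirect}). The examples of Section~\ref{6}
show that this fails in general. Unlike \cite{AH}, we make no use of the
classification of the finite simple groups.

Some related work should be mentioned. Kepka, Kinyon and Phillips~\cite{KeKiPh}
solved the analogous problem for F-quasigroups, whose loop isotopes are Moufang.
Kinyon's conjecture is discussed by Jaiy\'eol\'a~\cite{Jaiyeola} in connection
with identities for loops all of whose loop isotopes are Osborn. For Osborn
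loops in general we refer to Dr\'apal and Kinyon~\cite{DK}; their Problem~3.17
explains why passing from one loop isotope to all of them needs an argument.
Our Proposition~\ref{Stabiliser} extends known properties of CC loops
\cite{GR,Drapal}, and its proof follows the pattern used there and, for
Buchsteiner loops, in~\cite{CDK}. Calculations with associators lying in the
nucleus, as in Section~\ref{4}, are familiar from \cite{KKP} and~\cite{CDK}.

Maps are composed from right to left. In a loop we write $L_x(y) = xy = R_y(x)$,
and we denote the two divisions by $\backslash$ and~$/$. The left, middle and
right nucleus $N_\lambda$, $N_\mu$, $N_\rho$ consist of the elements which
associate with any two others when put in the first, second or third position.
The \textit{nucleus} is their intersection, and the \textit{centre} $Z(Q)$
consists of the elements of the nucleus commuting with all of~$Q$. Our general
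reference is~\cite{Bruck}.

\section{The multiplication groups}\label{2}

\subsection{Generalities}\label{Generalities}
Let $Q$ be a loop. Put
$$S := \{ L_x \mid x \in Q \}, \qquad T := \{ R_x \mid x \in Q \},$$
and let $F := \langle S \rangle$, $G := \langle T \rangle$ and
$W := \langle F, G \rangle$. The permutations
\begin{align*}
L(x,y) &:= L_{xy}^{-1}L_xL_y, & R(x,y) &:= R_{xy}^{-1}R_yR_x, \\
C(x,y) &:= L_x^{-1}R_y^{-1}L_xR_y, & U_x &:= L_x^{-1}R_x
\end{align*}
fix~$1$. The stabiliser $F_1$ is generated by the $L(x,y)$, the stabiliser
$G_1$ by the $R(x,y)$, and $W_1$ by these together with the~$U_x$. The common
fixed points of the $R(x,y)$, the $C(x,y)$ and the $L(x,y)$ form $N_\lambda$,
$N_\mu$ and $N_\rho$, respectively. A subloop is normal if and only if it is
$W_1$-invariant. The orbits of a normal subgroup of $W$ are the cosets of a
normal subloop.

An \textit{autotopism} is a triple $(\alpha,\beta,\gamma)$ of permutations of
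$Q$ such that $\alpha(x)\beta(y) = \gamma(xy)$. Each of the conditions
\begin{equation}\label{Atp}
\gamma L_x = L_{\alpha(x)}\beta \ \text{ for all } x, \qquad
\gamma R_y = R_{\beta(y)}\alpha \ \text{ for all } y
\end{equation}
is equivalent to this. In particular,
\begin{equation}\label{Components}
\gamma = L_{\alpha(1)}\beta = R_{\beta(1)}\alpha.
\end{equation}
The autotopisms form a group. Those with a trivial component are
\begin{equation}\label{Nuclear}
(L_n,1,L_n), \qquad (R_n,L_n^{-1},1), \qquad (1,R_n,R_n),
\end{equation}
with $n$ in $N_\lambda$, $N_\mu$ and $N_\rho$, respectively. The centralisers
of $G$ and $F$ in the symmetric group on $Q$ are
$\{ L_n \mid n \in N_\lambda \}$ and $\{ R_n \mid n \in N_\rho \}$.

The following criterion is known (see \cite{Kinyon}).

\begin{lem}\label{Criterion}
A loop is an Osborn loop if and only if for each $x$ it has an autotopism
$(L_x,\beta,\gamma)$ with $\beta(1) = x$. An Osborn loop in which
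$L_xR_x = R_xL_x$ for all $x$ is a Moufang loop.
\end{lem}
\begin{prf}
The law~(\ref{Osborn}) says that $(L_x, R_{x^\rho}^{-1}, R_xL_x)$ is an
autotopism, and $1/x^\rho = x$. Conversely, given $(L_x,\beta,\gamma)$ as in
the statement, (\ref{Components}) yields $\gamma = R_xL_x$ and
$\beta = L_x^{-1}R_xL_x$. Thus $\beta(x^\rho) = 1$, so that
$\gamma R_{x^\rho} = L_x$ by~(\ref{Atp}), and $\beta = R_{x^\rho}^{-1}$. If
$L_x$ and $R_x$ commute, then $\beta = R_x$, and (\ref{Osborn}) becomes the
Moufang law $(x(yz))x = (xy)(zx)$.
\end{prf}

\subsection{A loop isotope of a CC quasigroup}
Consider a loop $Q$ with three permutations $g$, $h$, $k$ subject to the
following conditions.
\begin{itemize}
\item[(I)] The map $g$ is an automorphism, and $R_zTR_{gz}^{-1} = T$ for all
$z \in Q$.
\item[(II)] The triple $(h,k,k)$ is an autotopism, and $L_zSL_{hz}^{-1} = S$
for all $z \in Q$.
\end{itemize}
Here and below, we abbreviate $g(z)$ to~$gz$, and likewise for other maps.
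By~(\ref{Components}) we have $k = R_mh$, where $m := k(1)$.

\begin{lem}\label{Coordinates}
A quasigroup $(Q,\circ)$ is conjugacy closed if and only if
$x \circ y = g(x) \cdot k(y)$ for a loop $(Q,\cdot)$ and permutations
satisfying {\rm (I)} and~{\rm (II)}.
\end{lem}
\begin{prf}
In any quasigroup, choose $a, b$ with $a \circ b = a$, and put
$g(x) := x \circ b$ and $k(y) := a \circ y$. Then
$g(x) \cdot k(y) := x \circ y$ defines a loop with identity element $1 = a$,
and $g(1) = 1$.

Now suppose that $x \circ y = g(x)k(y)$ with $g(1) = 1$. The right translations
of $(Q,\circ)$ form the set~$Tg$. It is invariant under conjugation by its
elements if and only if
$$R_z(gTg^{-1})(gR_zg^{-1})^{-1} = T \quad \text{for all } z \in Q.$$
For $z = 1$ this says $gTg^{-1} = T$. As $g$ fixes~$1$, this means
$gR_zg^{-1} = R_{gz}$ for all~$z$, i.e.\ $g \in \Aut(Q)$. So the displayed
condition is equivalent to~(I). In the same way, the set $Sk$ of left
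translations is invariant if and only if $kL_zk^{-1} = L_{hz}$ for a
permutation~$h$ and $L_zSL_{hz}^{-1} = S$ for all~$z$. By~(\ref{Atp}), this
is~(II).
\end{prf}

From now on, until the end of Section~\ref{5}, we assume (I) and~(II) unless
stated otherwise. By (\ref{Atp}) and~(\ref{Components}), we have autotopisms
$$r_z := (R_{gz},\, L_{gz}^{-1}R_z,\, R_z), \qquad
l_z := (R_{hz}^{-1}L_z,\, L_{hz},\, L_z).$$
Put $e := g^{-1}h$. Using (\ref{Components}) to express one component by the
other two, we find
\begin{align}
r_{ex}l_x &= (L_x,\ L_x^{-1}R_{ex}L_x,\ R_{ex}L_x), \label{First} \\
l_xr_{ex} &= (R_{ex}^{-1}L_xR_{ex},\ R_{ex},\ L_xR_{ex}). \label{Second}
\end{align}
The second component of (\ref{First}) maps $1$ to~$ex$. In view of
Lemma~\ref{Criterion}, our aim is to show that $e$ is trivial modulo the
nucleus. Let $\Gamma$ denote the group of all autotopisms whose first component
lies in~$F$.

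\begin{prp}\label{Stabiliser}
The following statements hold.

{\rm (a)} The groups $F$ and $G$ are normal in~$W$. The first components of the
elements of $\Gamma$ form~$F$, and their second components form~$G$.

{\rm (b)} We have $F_1 = G_1 =: H$. This group contains all $C(x,y)$, consists
of automorphisms of~$Q$, and is centralised by~$g$.

{\rm (c)} The three nuclei coincide with the set $N$ of fixed points of~$H$,
and $N$ is a normal subloop.

{\rm (d)} The maps $g$, $h$, $k$ permute the cosets of~$N$, and the
permutations of $Q/N$ induced by $g$ and $h$ commute.
\end{prp}
\begin{prf}
(a) Applying (\ref{Atp}) to $r_z$ and $l_z$ gives
\begin{equation}\label{Conjugates}
R_zL_xR_z^{-1} = L_{x \cdot gz}L_{gz}^{-1}, \qquad
L_zR_xL_z^{-1} = R_{hz \cdot x}R_{hz}^{-1}.
\end{equation}
Since $SL_{gz}^{-1}$ generates $F$ and $TR_{hz}^{-1}$ generates~$G$, both
groups are normal. The group $\Gamma$ is generated by the
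autotopisms~(\ref{First}) and the $(1,R_n,R_n)$ with $n \in N_\rho$. So all its
second components lie in~$G$. It contains the autotopisms~(\ref{Second}), and
thus every element of $G$ occurs.

(b) Let $(\alpha,\beta,\gamma) \in \Gamma$. If $\alpha(1) = 1$, then
$\alpha = R_{\beta(1)}^{-1}\beta \in G$ by~(\ref{Components}). Likewise,
$\beta(1) = 1$ implies $\beta \in F$. By~(a), this proves $F_1 = G_1$. Also
$C(x,y) \in F$, as $F$ is normal. Products of the $r_z^{\pm 1}$ provide, for
each $\varphi \in G$, an autotopism $(g\varphi g^{-1},\beta,\varphi)$. If
$\varphi \in H$, then $\beta(1) = 1$, and the three components are equal
by~(\ref{Components}).

(c) By (b) we have $N_\lambda = N = N_\rho \subseteq N_\mu$. If $gz \in N_\mu$,
then $R_z$ centralises $F$ by~(\ref{Conjugates}). Hence $z$, and with it $gz$,
lies in~$N_\rho$. The centraliser $\{ L_n \mid n \in N \}$ of $G$ is normal
in~$W$, so $N$ is a normal subloop.

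(d) The maps $g$ and $k$ normalise~$F$. They therefore permute the orbits of
its centraliser, which are the cosets of~$N$. So does $h = R_m^{-1}k$.
Conjugating $l_z$ by $(g,g,g)$, we get an autotopism with second component
$L_{ghz}$ and third component~$L_{gz}$. Comparison with $l_{gz}$
by~(\ref{Nuclear}) shows that $ghz$ and $hgz$ lie in the same coset.
\end{prf}

\section{The quotient by the nucleus}\label{3}

Put $M := Q/N$. We use the same symbols for elements and permutations of $Q$
and for their images on~$M$. Note that $M$ again satisfies (I) and~(II).

We need some results from the literature. A loop is \textit{automorphic}, if
$W_1$ consists of automorphisms. In an automorphic loop, $L_x$ and $R_x$
commute \cite[Theorem~2.5]{BP}, inverses are two-sided, and
$(xy)^{-1} = y^{-1}x^{-1}$ \cite[Corollary~6.6]{JKNV}. In a commutative Moufang
loop, any two elements generate a group, $x^2(yz) = (xy)(xz)$, inversion is an
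automorphism, and $x \mapsto x^3$ is a homomorphism into the centre
\cite[Chapter~VII]{Bruck}.

\begin{lem}\label{Intertwine}
If $(\alpha,\beta,\gamma) \in \Gamma$, then $\beta = e\alpha e^{-1}$ on~$M$.
Moreover, $m \in Z(M)$, and $h$ and $e$ are automorphisms of~$M$.
\end{lem}
\begin{prf}
Suppose first that $\alpha(1) = 1$. Then $(\alpha,\alpha,\alpha)$ is an
autotopism by Proposition~\ref{Stabiliser}(b), and so $\beta(1) \in N$
by~(\ref{Nuclear}). If $\alpha(1) = x$, we apply this to
$(r_{ex}l_x)^{-1}(\alpha,\beta,\gamma)$ and obtain $\beta(1) = ex$ in~$M$. Let
$\Gamma$ act on $M \times M$ through its first two components. We have shown
that the orbit of $(1,1)$ is the graph of~$e$. The invariance of this graph is
the first assertion.

As $h = R_m^{-1}k$ normalises~$F$, the autotopism $(h,k,k)$
normalises~$\Gamma$. Hence the graph of $keh^{-1}$ is $\Gamma$-invariant too.
By Proposition~\ref{Stabiliser}(d) we have $keh^{-1} = R_me$ on~$M$. Thus
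$\beta = R_me\alpha e^{-1}R_m^{-1} = R_m\beta R_m^{-1}$ on~$M$, for all
$\beta \in G$. Evaluating $\beta R_m = R_m\beta$ at~$1$, first for
$\beta \in T$ and then for $\beta \in H$, we see that $m$ commutes with every
element of $M$ and lies in the nucleus of~$M$. Now
$h(xy)m = h(x)(h(y)m)$ gives the last assertion.
\end{prf}

\begin{thm}\label{Quotient}
The loop $M$ is a commutative Moufang loop. For every $x \in M$, the elements
$gx$ and $hx$ lie in $x^{-1}Z(M)$.
\end{thm}
\begin{prf}
We work in~$M$. Lemma~\ref{Intertwine}, applied to~(\ref{First}), gives
\begin{equation}\label{LeftRight}
L_x^{-1}R_{ex}L_x = eL_xe^{-1} = L_{ex}.
\end{equation}
So the left translations of $M$ generate its full multiplication group, and $M$
is automorphic by Proposition~\ref{Stabiliser}(b).

Let $J$ denote inversion. Since $J$ is an antiautomorphism, every autotopism
$(\alpha,\beta,\gamma)$ of $M$ yields an autotopism
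$(J\beta J, J\alpha J, J\gamma J)$. From $r_{z^{-1}}$ we obtain one with second
component $L_{gz}$ and third component~$L_z$. Comparison with $l_z$ shows that
$hz = n \cdot gz$ with $n$ in the middle nucleus of~$M$. By
Proposition~\ref{Stabiliser}(c) for~$M$, this is the nucleus of~$M$. Hence for
each $x$ we have $ex = n'x$ with $n'$ in the nucleus. Then
$R_{ex} = R_xR_{n'}$ commutes with~$L_x$, and (\ref{LeftRight}) becomes
$R_{ex} = L_{ex}$. Thus $M$ is commutative, and its nucleus is~$Z(M)$.

Cancelling the central factor $n'$ in~(\ref{First}), we find that
$(L_x,R_x,R_xL_x)$ is an autotopism. So $M$ is Moufang. In particular it
satisfies the right Bol law $R_zTR_z = T$, which gives an autotopism with first
component $R_z^{-1}$ and third component~$R_z$. Comparison with $r_z$ shows
that $z \cdot gz \in Z(M)$. We have already seen that $hz \in gz \cdot Z(M)$.
\end{prf}

For a CC loop we may take $g = h = k = 1$. Then squares and cubes of $M$ are
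central, and we recover Basarab's theorem that $M$ is an abelian group.

\section{The loop isotopes of cc quasigroups}\label{4}

\subsection{Associators}\label{Associators}
For $x \in Q$ and $n \in N$, define $\theta_x(n) \in N$ by
$xn = \theta_x(n)x$. Then $x \mapsto \theta_x$ is a homomorphism from $Q$ to
$\Aut(N)$. It induces an action of $M$ on $Z(N)$, by operators which commute
with each other. We write $Z(N)$ additively, and in formulas taking place in
$Z(N)$ we denote this action by juxtaposition.

Let $\varphi \in H$, and suppose that $\varphi(x) = d(x)x$ with $d(x) \in N$.
Let $n \in N$ and write $nx = xn'$. As $\varphi$ is an automorphism fixing $n$
and~$n'$, we get $nd(x)x = \varphi(nx) = d(x)nx$. Thus $d(x)$ lies in $Z(N)$
and only depends on the coset of~$x$. If $d(x)$ and $d(y)$ are defined, so is
$d(xy)$, and $d(xy) = d(x) + x\,d(y)$.

If $(xy)z = x(yz)$ holds in~$M$, we define $[x,y,z] \in N$ by
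$$(xy)z = [x,y,z] \cdot x(yz).$$
The values of $d$ for $R(y,z)$ at~$x$, for $C(x,z)$ at~$y$ and for $L(x,y)$
at~$z$ are
$$[x,y,z], \qquad -x^{-1}[x,y,z], \qquad -(xy)^{-1}[x,y,z].$$
Hence $[x,y,z]$ lies in $Z(N)$ and only depends on the images of $x,y,z$
in~$M$. Moreover, let $f$ be the function obtained by fixing two of the three
arguments. Whenever $f(u)$ and $f(v)$ are defined, we have
\begin{equation}\label{Crossed}
f(uv) = f(u) + uf(v).
\end{equation}
Since $M$ is commutative, this implies
\begin{equation}\label{Swap}
(u-1)f(v) = (v-1)f(u).
\end{equation}

Let $\mathcal{V}$ be the set of associative subloops of $M$ containing~$Z(M)$.
Any two elements of $M$ lie in a member of~$\mathcal{V}$. By
Theorem~\ref{Quotient}, the maps $g$ and $h$ restrict to automorphisms of each
member.

\begin{lem}\label{Braid}
Let $V \in \mathcal{V}$ and $x,y,z \in V$. Then the following hold.

{\rm (a)} $[x,y,z] = [x,gz,y] = [y,hx,z]$.

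{\rm (b)} $[x,y,z] = [gz,gy,hx] = [gz,hy,hx]$.

{\rm (c)} $[x,y,z] = [x,ey,z] = [x,g^2y,z]$.
\end{lem}
\begin{prf}
(a) By (I) we have $R_zR_y = R_{y'}R_{gz}$ on~$Q$, where $gz \cdot y' = yz$.
So $(xy)z = (x \cdot gz)y'$ and $x(yz) = x(gz \cdot y')$, whence
$[x,y,z] = [x,gz,y']$. Put $w(z) := z(gz)^{-1}$; this is an endomorphism
of~$V$. Then $y' = w(z)y$ in~$V$, and (\ref{Crossed}) gives
$$[x,y,z] = [x,gz,w(z)] + w(z)[x,gz,y].$$
The case $y = 1$ shows that the first summand is zero. Replacing $z$ by $zz'$
with $z' \in V$, we obtain
\begin{align*}
[x,y,zz'] &= w(z)w(z')\big([x,gz,y] + (gz)[x,gz',y]\big) \\
&= w(z')[x,y,z] + z[x,y,z'].
\end{align*}
By~(\ref{Crossed}), every $w(z')$ therefore fixes $[x,y,z]$. This proves the
first equation. For the second, (II) gives $L_xL_y = L_{x'}L_{hx}$ with
$x' \cdot hx = xy$, and so $[x,y,z] = [x',hx,z]$. Now the same argument applies
to the endomorphism $x \mapsto x(hx)^{-1}$.

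(b) Apply the two rules of (a) alternately, in the two possible orders:
\begin{align*}
[x,y,z] &= [x,gz,y] = [gz,hx,y] = [gz,gy,hx], \\
[x,y,z] &= [y,hx,z] = [y,gz,hx] = [gz,hy,hx].
\end{align*}

(c) Recall that $g$ and $h$ commute on~$M$. The first equation follows
from~(b). Using the first rule of (a) twice, we get $[x,y,z] = [x,gy,gz]$.
Hence
\begin{align*}
[x,y,z] &= [y,hx,z] = [y,hgx,gz] = [gx,y,gz], \\
[x,y,z] &= [x,gz,y] = [gx,gz,gy] = [gx,gy,z].
\end{align*}
So $g$ may be applied to any two of the arguments, and
$[x,g^2y,z] = [gx,g^2y,gz] = [x,gy,gz] = [x,y,z]$.
\end{prf}

\subsection{The automorphisms $g$ and $h$ of $M$}
If $M$ is associative, Lemma~\ref{Braid}(c) already shows that $e$ and $g^2$
are trivial on~$M$. In general an obstruction of exponent~$3$ remains, which we
remove with the next lemma. Observe that $L(nx,y) = L(x,y)$ and
$L(x,ny) = L(xn,y)$ for $n \in N$. Thus the permutation $L(x,y)$ of $Q$ only
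depends on the images of $x$ and $y$ in~$M$.

\begin{lem}\label{Invariance}
We have $L(gx,gy) = L(x,y) = L(hx,hy)$ on $Q$ for all $x, y \in Q$.
\end{lem}
\begin{prf}
The first equation holds since $g$ centralises~$H$. The third component of
$l_{xy}^{-1}l_xl_y$ is the automorphism $L(x,y)$. By~(\ref{Nuclear}), its
second component equals $L_nL(x,y)$ for some $n \in N$. On the other hand, this
component is $L_{h(xy)}^{-1}L_{hx}L_{hy}$. As $h$ is an automorphism of~$M$, it
equals $L_{n'}L(hx,hy)$ for some $n' \in N$. Evaluation at $1$ gives $n = n'$.
\end{prf}

\begin{prp}\label{GEqualsH}
On $M$ we have $h = g$ and $g^2 = 1$.
\end{prp}
\begin{prf}
Let $\sigma \in \{ e, g^2 \}$. By Theorem~\ref{Quotient}, we can write
$\sigma(x) = x\,t(x)$ for a homomorphism $t : M \rightarrow Z(M)$, and $t$
commutes with~$h$. For arbitrary $x,y,z \in M$ put
$$\kappa(x,y,z) := [x,t(y),z].$$
Since $N = N_\mu$, we have $t(y) = 1$ if $\kappa(x,y,z) = 0$ for all $x$
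and~$z$. It is thus enough to show that $\kappa = 0$.

By Lemma~\ref{Braid}(c) and~(\ref{Crossed}), $\kappa(x,y,z)$ vanishes if
$x,y,z$ lie in a common member of~$\mathcal{V}$. This is so if two of them are
equal or one of them is central. In particular, $t$ is trivial on~$Z(M)$. It
follows that $t(x)^3 = 1$ and $h(t(x)) = t(hx) = t(x)^{-1}$.

By~(\ref{Swap}) we have $(u-1)\kappa(x,y,z) = (x-1)\kappa(u,y,z)$. So
$\kappa(x,y,z)$ is fixed by $y$ and by~$Z(M)$. Now (\ref{Crossed}) shows that
$\kappa$ is a homomorphism in its second argument, and hence $3\kappa = 0$.
Expanding $\kappa(xy,xy,z) = 0$ gives $\kappa(x,y,z) = -\kappa(y,x,z)$. So
$\kappa$ is also a homomorphism in its first argument. Lemma~\ref{Braid}(a)
yields
\begin{equation}\label{FirstSlot}
[t(x),y,z] = [y,t(x)^{-1},z] = -\kappa(y,x,z) = \kappa(x,y,z).
\end{equation}

It remains to prove that $2\kappa = 0$. Let $x,y,z \in Q$ and put
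$z' := L(x,y)(z)$, so that $x(yz) = (xy)z'$. If a function $f$ satisfies
(\ref{Crossed}) on all of~$M$, then applying it to this equation shows that
$f(z') = f(z)$. Let $s \in Q$ have its image in~$Z(M)$, and consider the
elements
$$(sx)(yz), \qquad s(x(yz)) = s((xy)z'), \qquad (s(xy))z', \qquad ((sx)y)z'.$$
Each is obtained from the next by multiplying on the left with an element
of~$Z(N)$. The sum of the three factors is
\begin{equation}\label{Pentagon}
\begin{split}
[s,x,yz] - [s,xy,z'] - [s,x,y] &= y[s,x,z] - [s,yx,z] \\ &= -[s,y,z].
\end{split}
\end{equation}
Now choose $u, v \in Q$ with images $\sigma(x)$ and $t(y)$, and define $s$ by
$uv = sx$. The image of $s$ is~$t(xy)$. Consider in the same way the elements
$$u((vy)z), \quad u(v(yz)), \quad (uv)(yz), \quad ((uv)y)z', \quad (u(vy))z'.$$
By Lemma~\ref{Invariance} we have $L(u,vy) = L(\sigma x,\sigma y) = L(x,y)$.
So the first and the last of these elements are equal, and the four factors add
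up to zero. The third of them is given by~(\ref{Pentagon}). Thus
\begin{align*}
0 &= u[v,y,z] - [u,v,yz] - [s,y,z] + [u,v,y] \\
&= u\,\kappa(y,y,z) - y\,\kappa(u,y,z) - \kappa(xy,y,z) \\
&= -2\kappa(x,y,z),
\end{align*}
where we have used (\ref{Crossed}) and~(\ref{FirstSlot}). Together with
$3\kappa = 0$, this gives $\kappa = 0$.
\end{prf}

\subsection{The main result}
In the following statement, (I) and (II) are not assumed. The
law~(\ref{Bol}) occurring in it says that $R_zTR_{gz}^{-1} = T$ for all~$z$.

\begin{thm}\label{MainResult}
{\rm (a)} Every loop isotopic to a conjugacy closed quasigroup is an Osborn
loop.

{\rm (b)} A quasigroup $(Q,\circ)$ is conjugacy closed if and only if
$$x \circ y = g(x) \cdot (h(y)m),$$
where $(Q,\cdot)$ is an Osborn loop with nucleus~$N$ and $m \in Q$, where $g$
is an automorphism satisfying
\begin{equation}\label{Bol}
(xy)z = (x \cdot gz)(gz \backslash (yz)),
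\end{equation}
and where $h$ is a permutation with $h(xy)m = h(x)(h(y)m)$ and
$h(x) \in g(x)N$.

{\rm (c)} In the situation of {\rm (b)}, $Q/N$ is a commutative Moufang loop,
the image of $m$ is central in~$Q/N$, and $g^2$ is trivial on~$Q/N$.
\end{thm}
\begin{prf}
Let $(Q,\circ)$ be conjugacy closed, and choose $(Q,\cdot)$ as in
Lemma~\ref{Coordinates}. Every loop isotopic to it is isomorphic to one of the
form $x * y := (x/b)(a \backslash y)$ with $a, b \in Q$. The identity element
of $(Q,*)$ is~$ab$. If $(\alpha,\beta,\gamma)$ is an autotopism of
$(Q,\cdot)$, then $(R_b\alpha R_b^{-1}, L_a\beta L_a^{-1}, \gamma)$ is one
of~$(Q,*)$.

Let $w = cb \in Q$. The left translation by $w$ in $(Q,*)$ is $L_cL_a^{-1}$.
By Proposition~\ref{Stabiliser}(a), there is
$(\alpha,\beta,\gamma) \in \Gamma$ with $\alpha = R_b^{-1}L_cL_a^{-1}R_b$. The
corresponding autotopism of $(Q,*)$ has first component $L_cL_a^{-1}$, and its
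second component maps $ab$ to $a\beta(b)$. On $M$ we have $\beta = \alpha$, by
Lemma~\ref{Intertwine} and Proposition~\ref{GEqualsH}. Since $b^3$ is central
in~$M$, we compute there
$$\beta(b) = b^3 \cdot b^{-4}\big(c(a^{-1}b^2)\big)
= b^3 \cdot (b^{-2}c)a^{-1} = wa^{-1}.$$
Hence $a\beta(b) \in wN$. After multiplying $(\alpha,\beta,\gamma)$ by a
suitable $(1,R_n,R_n)$, we have $a\beta(b) = w$. By Lemma~\ref{Criterion},
$(Q,*)$ is an Osborn loop. This proves~(a). With Lemma~\ref{Coordinates} and
Proposition~\ref{GEqualsH}, it also proves that the conditions in (b) are
necessary.

Conversely, let $Q$, $g$, $h$, $m$ be as in~(b), and put $k := R_mh$. Then (I)
holds and $(h,k,k)$ is an autotopism. Let $z = x^\rho$. By~(\ref{Components}),
the inverse of the autotopism $(L_x,R_z^{-1},R_xL_x)$ is
$(L_x^{-1},R_z,L_zR_z)$. Multiplying this on the right by~$r_z^{-1}$, we get an
autotopism with second component $L_{gz}$ and third component~$L_z$. So
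$L_zSL_{gz}^{-1} = S$. Now $L_{hz} = L_{gz}L_n$ with $n \in N$, and
$SL_n^{-1} = S$. Thus (II) holds, and $(Q,\circ)$ is conjugacy closed by
Lemma~\ref{Coordinates}. Part~(c) follows from Lemma~\ref{Intertwine},
Theorem~\ref{Quotient} and Proposition~\ref{GEqualsH}.
\end{prf}

A quasigroup is \textit{simple}, if it has no non-trivial proper congruence
with respect to its multiplication and its two divisions.

\begin{cor}\label{Simple}
Every simple conjugacy closed quasigroup has the form
$x \circ y = g(x)h(y)m$ for a group~$Q$, automorphisms $g, h$ of~$Q$, and an
element $m \in Q$.
\end{cor}
\begin{prf}
The cosets of $N$ form a congruence of $(Q,\circ)$. If $N = Q$, we are done.
Otherwise $N = 1 \neq Q$. Then $Q$ is a commutative Moufang loop with trivial
centre, and $x \circ y = x^{-1}y^{-1}$ by Lemma~\ref{Intertwine} and
Theorem~\ref{Quotient}. So every normal subloop defines a congruence of
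$(Q,\circ)$, and the loop $Q$ is simple. But a simple commutative Moufang loop
is a group of prime order \cite[Chapter~VIII]{Bruck}, contradicting $N = 1$.
\end{prf}

We note for later use that (I) and (II) make $Q$ a CC loop as soon as
$gz, hz \in zN$ for all~$z$. Indeed, $TR_n = T$ and $SL_n = S$ for $n \in N$.

\begin{cor}\label{Squarefree}
A conjugacy closed quasigroup of squarefree order is isotopic to a CC loop. For
an odd prime~$p$, those of order $2p$ fall into exactly three isotopy classes.
\end{cor}
\begin{prf}
The cubes form a central subgroup of~$M$. The quotient by it has exponent~$3$,
so its order is a power of~$3$ \cite[Chapter~VIII]{Bruck}, and hence at
most~$3$. Thus $M$ is an abelian group of squarefree order, generated by an
element~$c$, say. By~(\ref{Crossed}) we have
$[c^i,c^j,c^l] = c_ic_jc_l[c,c,c]$, where $c_i := 1 + c + \cdots + c^{i-1}$.
So associators are symmetric, and Lemma~\ref{Braid}(a) gives
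$[x,gz,y] = [x,z,y]$. As $N = N_\mu$, the map $g$ is trivial on~$M$, and so
is~$h$. Thus $Q$ is a CC loop. The CC loops of order $2p$ are the two groups
and one further loop \cite[Theorem~4.15]{Kunen}. No two of them are isotopic,
since a loop isotopic to a group is isomorphic to it.
\end{prf}

\section{A subdirect decomposition}\label{5}

We keep the notation of the previous sections. Let $D$ be the normal closure of
$H$ in~$W$, and let $K$ be the $D$-orbit of~$1$. A quotient of $Q$ is
associative if and only if $H$ acts trivially on it. So $K$ is the smallest
normal subloop with associative quotient, and every homomorphism from $Q$ to a
group is trivial on~$K$.

\begin{lem}\label{AssociatorSubloop}
The subloop $K$ is a commutative Moufang loop. For $u \in K$ we have
$U_u \in H$, $\theta_u = 1$ and $g^2u = u$, and the elements $u^3$ and
$u \cdot gu$ lie in~$N$.
\end{lem}
\begin{prf}
Write $u = \delta(1)$ with $\delta \in D$. As $D \leq F \cap G$, both $L_u$ and
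$R_u$ lie in~$\delta H$. Hence $U_u \in H$.

Let $\psi$ be an automorphism of $Q$ with $\psi(x) = d(x)x$ and $d(x) \in N$
for all~$x$. Then $x \mapsto (d(x),\theta_x)$ is a homomorphism from $Q$ to the
group $N \rtimes \Aut(N)$. So $\psi$ fixes $K$ elementwise, and $\theta_u = 1$.
We may take $\psi = g^2$, by Proposition~\ref{GEqualsH}, and also $\psi = U_u$,
since $M$ is commutative. The latter choice shows that $K$ is commutative, and
so $K$ is Moufang by Lemma~\ref{Criterion}. Finally, $x \mapsto x^3$ and
$x \mapsto x \cdot gx$ are homomorphisms from $M$ to the group~$Z(M)$, and thus
are trivial on the image of~$K$.
\end{prf}

\begin{thm}\label{Subdirect}
Let $(Q,\cdot)$ be a loop as in Theorem~{\rm \ref{MainResult}(b)}, and suppose
that $Z(N)$ has no element of order~$2$. Then $Q$ is a subdirect product of a
Moufang loop and a CC loop. In particular, every conjugacy closed quasigroup of
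odd order is isotopic to such a product.
\end{thm}
\begin{prf}
Let $K_+$ be the subgroup of $Z(N)$ generated by all $[x,y,x]$. It is invariant
under~$M$, since $u[x,y,x] = [x,uy,x] - [x,u,x]$. It is also fixed by~$H$, and
so is a normal subloop. By Lemma~\ref{Criterion}, $Q/K_+$ is Moufang.
Lemma~\ref{Braid}(b) gives $[x,y,x] = [gx,gy,gx] = g([x,y,x])$, so $g$ fixes
$K_+$ elementwise.

Put $K_- := \{ u \in K \mid gu = u^{-1} \}$. This is an $H$-invariant subloop,
and $K_+ \cap K_- = 1$ by our hypothesis. Let $u \in K_-$ and $x \in Q$. Since
$\theta_u = 1$, Lemma~\ref{Braid}(a) gives
$[x,u,u] = [x,u^{-1},u] = -[x,u,u]$. So $[x,u,u] = 0$ for all~$x$, and by the
same lemma $[u,x,u] = [u,u,x] = 0$ for all~$x$. Hence $L_u$ and $R_u$ commute
and have the inverses $L_{u^{-1}}$ and~$R_{u^{-1}}$. As $g$ centralises~$H$, it
follows that
$$U_u^{-1} = U_{u^{-1}} = U_{gu} = gU_ug^{-1} = U_u.$$
Writing $U_u(x) = d(x)x$ with $d(x) \in Z(N)$ as in
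Subsection~\ref{Associators}, we get $2d(x) = 0$, and thus $U_u = 1$. So every
$U_x$ fixes $K_-$ elementwise, and $K_-$ is a normal subloop.

It remains to show that $Q/K_-$ is a CC loop. Let $u \in K$. By
Lemma~\ref{AssociatorSubloop}, the element
$u^{-1} \cdot gu = u \cdot u^{-3}(u \cdot gu)$ lies in $K_-$ and in~$uN$.
Hence $u$ and $gu$ are congruent modulo $K_-$ to one and the same element
$n \in N$. Now let $\varphi \in H$ and $x \in Q$. Then $\varphi(x) = ux$ for
some $u \in K$, and $\varphi(gx) = gu \cdot gx$. Modulo $K_-$ we obtain
$$\varphi(x \backslash gx) \equiv (nx) \backslash (n \cdot gx)
= x \backslash gx.$$
So $x \backslash gx$ lies in the nucleus of~$Q/K_-$. The same is true for
$x \backslash hx$, as $hx \in gx \cdot N$. As noted before
Corollary~\ref{Squarefree}, the equations $R_zTR_{gz}^{-1} = T$ and
$L_zSL_{hz}^{-1} = S$ now show that $Q/K_-$ is a CC loop.
\end{prf}

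\section{A series of examples}\label{6}

The hypothesis of Theorem~\ref{Subdirect} cannot be dropped. In the following
construction, the choice $\varepsilon = 1$ gives CC loops and the choice
$\varepsilon = -1$ gives Moufang loops.

\begin{prp}\label{Examples}
Let $A$ be a commutative ring with identity and let $\varepsilon \in A$ satisfy
$\varepsilon^2 = 1$ and $(1+\varepsilon)A \cap (1-\varepsilon)A \neq 0$. Then
there is a conjugacy closed quasigroup on $A^7$ with a loop isotope which is
not a subdirect product of a Moufang loop and a CC loop.
\end{prp}
\begin{prf}
For $x, y \in A^3$ put $x \star y := (x_2y_3, x_3y_1, x_1y_2)$, and let
$\langle x, y \rangle$ denote the standard bilinear form. Define a loop on
$Q := A^3 \times A^3 \times A$ by
\begin{multline*}
(x,u,r)(y,v,s) := \\
\big(x + y,\ u + v + x \star y,\
r + s + \langle (1-\varepsilon)u + \varepsilon\, x \star x,\, y \rangle \big).
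\end{multline*}
We identify $A$ with the central subgroup given by the last coordinate. Let
$X, Y, Z \in Q$ have first coordinates $x, y, z$. Expanding both products, we
find that $(XY)Z$ differs from $X(YZ)$ by the central element
$$b(x,y,z) := \langle x \star y + \varepsilon\, y \star x,\, z \rangle.$$
The trilinear form $b$ is multiplied by $\varepsilon$ when two of its arguments
are exchanged. In particular, $(1-\varepsilon)b$ vanishes when two arguments
are equal. Therefore
$$b\big(x,\ \varepsilon z,\ y + (1-\varepsilon)z\big) = b(x,y,z)
= b\big(y + (1-\varepsilon)x,\ \varepsilon x,\ z\big).$$
The map $g(x,u,r) := (\varepsilon x, u, \varepsilon r)$ is an automorphism. The
first of the two equations says that $(XY)Z = (X \cdot gZ)Y'$ whenever
$gZ \cdot Y' = YZ$. The second says that $X(YZ) = X'(gX \cdot Z)$ whenever
$X' \cdot gX = XY$. So (I) and (II) hold with $h = k = g$, and
$X \circ Y := gX \cdot gY$ is conjugacy closed by Lemma~\ref{Coordinates}.

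A Moufang quotient of $Q$ satisfies $(XY)X = X(YX)$. Its kernel thus contains
all $b(x,y,x)$. With $x = (1,0,1)$ and $y = (0,a,0)$, we see that it contains
$(1+\varepsilon)A$. A CC quotient satisfies $(XY)Z = (XZ)Y'$ whenever
$ZY' = YZ$. Its kernel thus contains all $b(x,y,z) - b(x,z,y)$, and hence
$(1-\varepsilon)A$. So two such kernels never intersect trivially.
\end{prf}

For instance, one may take $A = \mathbb{Z}/2^n\mathbb{Z}$ and
$\varepsilon = 2^{n-1} - 1$ with $n \geq 3$, or the group algebra of a group
$\langle \varepsilon \rangle$ of order~$2$ over a field of characteristic~$2$.

\end{document}
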